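# The Baum–Connes assembly map is a Davis–Lück assembly map for every second countable locally compact group

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Baum–Connes assembly map with coefficients has been identified with the Davis–Lück assembly map for countable discrete groups. We extend the Davis–Lück functor to the topological orbit category of any second countable locally compact group, and prove the identification in that generality. It holds at the level of spectra, for every proper $G$-CW-complex, naturally in the space and in the coefficients. On the classifying space for proper actions it is unique up to contractible choice.

## 1. Results

Throughout, $G$ is a second countable locally compact Hausdorff group, subgroups are closed, and $A$ is a separable complex $G$-$C^*$-algebra. For a proper $G$-CW-complex $X$ we write
$$\mu_X\colon \mathbb K^G(X;A)\to\mathbb K(A\rtimes_rG)$$
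for the analytic assembly map of [BCH]. Its lift to spectra is constructed in §7.

Let $\mathrm{Or}(G)$ be the topological category of all orbits $G/H$. A functor $\mathbf E$ from $\mathrm{Or}(G)$ to spectra extends to a homology theory $H^G(-;\mathbf E)$ on $G$-CW-complexes. Its *Davis–Lück assembly map* [DL] is the map $\mathrm{pr}_*\colon H^G(X;\mathbf E)\to\mathbf E(G/G)$ induced by $X\to G/G$.

### Previous results

For discrete $G$ the relevant functor is $G/H\mapsto\mathbb K(A\rtimes_r\overline{G/H})$, the $K$-theory of the crossed product by the transport groupoid. It was introduced by Davis and Lück for $A=\mathbb C$, and by Mitchener [Mi] in general.

* Hambleton–Pedersen [HP] (for $A=\mathbb C$) and Mitchener [Mi] gave the first identifications of its assembly map with $\mu$. See [Kr, §1] for a discussion of the gaps in these.
* Kranz [Kr] proved the identification for countable discrete $G$ and separable $A$.
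* Bunke–Engel–Land [BEL2] proved it independently for countable discrete $G$, allowing $C^*$-categories as coefficients.

The last two theorems compare the assembly maps on homotopy groups. For locally compact $G$, Meyer–Nest [MN] describe $\mu$ by localising the Kasparov category, and Nishikawa [Ni] describes it as a forget-control map. Neither is a comparison with a functor on the orbit category.

### The main theorem

For non-discrete groups the values $\mathbb K(A\rtimes_rH)$ cannot be used on all orbits. For example, if $G=\mathbb R$ then $\underline EG=G/1$, and $KK_0^G(C_0(G),\mathbb C)=0$ while $K_0(\mathbb C)=\mathbb Z$. A twist is needed.

Call $H\le G$ *Riemannian* if $G/H$ is a smooth manifold, possibly disconnected or of dimension $0$, with a $G$-invariant Riemannian metric. Let $V_H$ be its tangent space at the base point. Open subgroups are Riemannian, and so are compact subgroups of Lie groups.

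**Theorem A.** *There is a functor $\mathbf E_A$ from $\mathrm{Or}(G)$ to spectra, natural in $A$, with the following properties.*

1. *On orbits with open stabilisers, $\mathbf E_A$ is equivalent, as a functor, to $G/H\mapsto\mathbb K(A\rtimes_r\overline{G/H})$. In particular $\mathbf E_A(G/G)\simeq\mathbb K(A\rtimes_rG)$.*
2. *If $H$ is Riemannian, then $\mathbf E_A(G/H)\simeq\mathbb K((C_0(V_H^*)\otimes A)\rtimes_rH)$, and $G/H\to G/G$ induces Dirac induction.*
3. *For every proper $G$-CW-complex $X$ there are an equivalence of spectra*
$$c_X\colon\mathbb K^G(X;A)\xrightarrow{\ \simeq\ }H^G(X;\mathbf E_A)$$
*and a homotopy $\mathrm{pr}_*\circ c_X\simeq\mu_X$, both natural in $X$ and $A$.*
4. *For $X=\underline EG$, the space of pairs consisting of such a map and such a homotopy, natural in $A$, is contractible.*

The characterisation in the main theorem of [Mi] then takes the following form.

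**Corollary B.** *Let $\mathcal E$ be a $G$-homology theory on proper $G$-CW-complexes, and let $\nu\colon\mathcal E\to\mathbb K(A\rtimes_rG)$ be a natural map to the constant functor. Then $(\mathcal E,\nu)$ is equivalent to $(\mathbb K^G(-;A),\mu)$ if and only if its restriction to proper orbits is equivalent to $(\mathbf E_A,\mathrm{pr}_*)$.*

The twist disappears if one changes the family of subgroups. Let $\mathcal A$ be the set of open almost connected subgroups of $G$.

**Theorem C.** *Suppose that every $U\in\mathcal A$ satisfies the Baum–Connes conjecture with coefficients in $A$. Then*
$$\operatorname*{hocolim}_{G/U\in\mathrm{Or}(G,\mathcal A)}\mathbb K(A\rtimes_r\overline{G/U})\longrightarrow\mathbb K(A\rtimes_rG)$$
*is equivalent to $\mu_{\underline EG}$. The hypothesis holds for every $G$ if $A=\mathbb C$. It holds for every $A$ if the identity component $G^0$ is amenable, for instance if $G$ is totally disconnected.*

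**What is new.** The main advance is the removal of discreteness: the results cover Lie, $p$-adic and adelic groups. For discrete groups, parts 3 and 4 also strengthen the comparisons of [Kr, BEL2] to a natural equivalence of spectra with a uniqueness statement. We do not treat real scalars or $C^*$-categories as coefficients. We do not compute $\mathbf E_A(G/H)$ when $H$ is neither Riemannian nor compact; these values do not enter the assembly map.

**Remark.** Corollary B imposes a condition on orbits only. The theorem in [Mi] assumes a natural map $\alpha\colon\mathcal E(X)\to\mathbb K(A\rtimes_r\overline X)$ for all proper $X$, an equivalence on orbits, where $\overline X$ ignores the topology of $X$. Such a map rarely exists. The two end inclusions $G/H\to G/H\times[0,1]$ induce the same map on $\pi_*\mathcal E$, but they include different direct summands of $K_*(A\rtimes_r\overline{G/H\times[0,1]})$. So the existence of $\alpha$ forces $K_*(A\rtimes H)=0$ for all finite $H$.

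**Method.** The difficulty is to make Dirac induction coherently functorial. We define $\mathbf E_A(G/H)$ as the spectrum of operations from $KK^H(\mathbb C,B)$ to $\mathbb K((B\otimes A)\rtimes_rG)$ that are natural in the $G$-algebra $B$. This uses only restriction, which is strictly functorial. Poincaré duality then computes the values. The idea of corepresenting such functors of $B$ comes from the construction of the Dirac morphism in [MN].

## 2. Conventions and quoted results

We write $\mathcal S$ and $\mathrm{Sp}$ for the $\infty$-categories of spaces and spectra. Functors into them, natural transformations, limits and colimits are meant $\infty$-categorically. Mapping spaces are denoted by $\mathrm{Map}$, and mapping spectra by $\mathrm{map}$.

Let $\mathcal C_G$ be the ordinary category of separable $G$-$C^*$-algebras. It is essentially small. Tensor products are minimal. We put
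$$F(B)=\mathbb K(B\rtimes_rG),\qquad F_A=F(-\otimes A)\colon\mathcal C_G\to\mathrm{Sp}.$$
The set $\mathrm{Hom}(B,B')$ of all $*$-homomorphisms is a $G$-space under conjugation, with the point-norm topology. Its $H$-fixed part is $\mathrm{Hom}_H(B,B')$. We write $KK^{G\ltimes X}$ for Kasparov's $\mathcal RKK^G(X;-,-)$, and we write Kasparov products as compositions.

A finite proper $G$-CW-complex $X$ is locally compact, second countable and cocompact. Every $G$-map between such complexes is proper. Let $\mathrm{Cut}(X)$ be the nonempty convex set of functions $h\ge0$ in $C_c(X)$ with $\int_Gh(g^{-1}x)\,dg=1$ for all $x$. Each such $h$ defines a projection
$$p_h(g,x)=\Delta_G(g)^{-1/2}\sqrt{h(x)h(g^{-1}x)}$$
in $C_0(X)\rtimes_rG$, where $\Delta_G$ is the modular function.

We use the following known results.

**(F1) The Cuntz picture** ([Me, §§5–6]; see also [MN]). Let $\mathcal K_G=\mathcal K(L^2(G\times\mathbb N))$ and $QB=\mathcal K_G\otimes q(\mathcal K_G\otimes B)$, where $qD=\ker(D*D\to D)$. With $\mathcal H=L^2(G\times\mathbb N)^{\otimes2}$, the natural maps
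$$QB\to\mathcal K(\mathcal H)\otimes B\to\mathcal K(\mathbb C\oplus\mathcal H)\otimes B\leftarrow B\tag{1}$$
are $KK^G$-equivalences. The map $\pi_0\mathrm{Hom}_G(QB,QB')\to KK^G(QB,QB')$ is bijective.

Note that $Q$ also applies to non-equivariant homomorphisms, and gives continuous $G$-maps $\mathrm{Hom}(B,B')\to\mathrm{Hom}(QB,QB')$.

**(F2) Exactness** ([MN, §2], [Ka, Theorem 2.9]). Call a surjection *semisplit* if it has an equivariant completely positive contractive section. Semisplit extensions give long exact sequences in $KK^G$. Countable $c_0$-sums are coproducts in $KK^G$.

Suppose $B_\infty$ is the closure of an increasing union of $G$-subalgebras $B_n$, and there are equivariant completely positive contractions $B_\infty\to B_n$ converging pointwise to the identity. Then $B_\infty$ is $KK^G$-equivalent to the homotopy colimit of the $B_n$.

**(F3) Orbits.** Let $X=G/H$, with base point $o$. For $G\ltimes X$-algebras $D,D'$, restriction to the fibre is an isomorphism $KK^{G\ltimes X}(D,D')\cong KK^H(D_o,D'_o)$ [LG]. Moreover $D\rtimes_rG$ is Morita equivalent to $D_o\rtimes_rH$.

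If $H$ is compact, then applying descent and evaluating on $[p_h]$ is an isomorphism
$$KK^{G\ltimes X}(C_0(X),D)\cong K_0(D\rtimes_rG).$$
This is the generalised Green–Julg theorem ([KS, Theorem 5.4], [Tu, Proposition 6.25]).

**(F4) Poincaré duality** ([Ka, §4, Theorems 4.8 and 4.10]). Let $X=G/H$ be Riemannian. It is complete; fix $r>0$ smaller than its injectivity radius. Let $C_\tau(X)$ be the graded algebra of $C_0$-sections of the Clifford bundle, and let $d\in KK^G(C_\tau(X),\mathbb C)$ be the Dirac class.

Regard the ideal of $C_\tau(X)\otimes C_0(X)$ over $\{(y,x):\operatorname{dist}(y,x)<r\}$ as a Hilbert module, equipped with Clifford multiplication by $-r^{-1}\exp_y^{-1}(x)$. Letting $C_0(X)$ act through the variable $x$ gives a class
$$\Theta\in KK^{G\ltimes X}(C_0(X),C_\tau(X)\otimes C_0(X)).$$
Then $(d\otimes1)\Theta=1$, and $z\mapsto(z\otimes1)\Theta$ is an isomorphism
$$KK^G(C_\tau(X),B)\cong KK^{G\ltimes X}(C_0(X),B\otimes C_0(X)).$$
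For open $H$ this is the compression isomorphism $KK^G(C_0(G/H),B)\cong KK^H(\mathbb C,B)$. The induction–restriction adjunction for open subgroups [MN, §3] also reduces disconnected $X$ to connected $X$.

By the Thom isomorphism, $C_\tau(X)$ is $KK^{G\ltimes X}$-equivalent to the ungraded algebra $P_X=C_0(T^*X)$. We use this equivalence without further mention. *Dirac induction* is the map
$$\mathbb K((C_0(V_H^*)\otimes A)\rtimes_rH)\simeq F(P_X\otimes A)\xrightarrow{F(d\otimes1)}F(A).$$

**(F5) $C^*$-categories** ([Jo], [BEL1]). The functor $\mathbb K$ extends to possibly non-unital $C^*$-categories. If $\mathcal D$ has countably many objects, the canonical functor from $\mathcal D$ to its matrix algebra, the $C^*$-completion of $\bigoplus_{s,t}\mathcal D(s,t)$, is a $\mathbb K$-equivalence.

**(F6) Homology theories.** A *$G$-homology theory* is a functor $\mathcal E$ from the ordinary category of $G$-CW-complexes and $G$-maps to $\mathrm{Sp}$ such that:

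* $\mathcal E$ inverts $G$-homotopy equivalences, and $\mathcal E(\emptyset)=0$;
* $\mathcal E$ sends the attachment of a cell to a finite complex to a pushout;
* $\mathcal E(X)$ is the colimit of its values on the finite subcomplexes of $X$.

By Elmendorf's theorem, in the generality of [Pi], inverting $G$-homotopy equivalences yields the $\infty$-category of presheaves of spaces on $\mathrm{Or}(G)$. By induction over cells, $\mathcal E$ is therefore the left Kan extension $H^G(-;\mathcal E|_{\mathrm{Or}(G)})$ of its restriction to orbits. The same statements hold for proper complexes and proper orbits.

## 3. The stable Kasparov category

Let $\mathsf{KK}^G$ be the $\infty$-categorical localisation of $\mathcal C_G$ at the class $W$ of $KK^G$-equivalences. For discrete groups this category is studied in [BEL1], following [LN]. A locally compact version is stated in [Bu]. We prove what we need.

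**Lemma 1.**

(a) *Naturally, $\mathrm{Map}(B,B')\simeq\mathrm{Hom}_G(QB,QB')$. The homotopy category of $\mathsf{KK}^G$ is Kasparov's category.*

(b) *$\mathsf{KK}^G$ is stable, and pullbacks along semisplit surjections remain pullbacks in it. Countable $c_0$-sums are coproducts in it.*

(c) *If a functor from $\mathcal C_G$ to a stable $\infty$-category inverts $W$ and sends semisplit extensions to fibre sequences, then it induces an exact functor on $\mathsf{KK}^G$.*

*Proof.* (a) The algebras $C([0,1],B)$ are path objects for the topological enrichment of $\mathcal C_G$. By the dual of [HA, 1.3.4.7], we may therefore localise the topological category instead of the ordinary one.

Let $\mathcal Q$ be its full topological subcategory of algebras isomorphic to some $QB$. By (F1), every $KK^G$-equivalence in $\mathcal Q$ is a homotopy equivalence. So $Q$ induces a functor $\mathsf{KK}^G\to\mathcal Q$.

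Let $i\colon\mathcal Q\to\mathsf{KK}^G$ be the canonical functor. The zigzag (1) gives $iQ\simeq\mathrm{id}$. If $B\in\mathcal Q$, then all terms of (1) lie in $\mathcal Q$ by Fell absorption, so (1) consists of homotopy equivalences. Hence $Qi\simeq\mathrm{id}$. Together with (F1), this proves (a).

(b) Take $W$ as weak equivalences and the semisplit surjections as fibrations. This makes $\mathcal C_G$ a category of fibrant objects. Indeed, fibrations are stable under composition and pullback. By (F2), a fibration lies in $W$ exactly when its kernel is $KK^G$-contractible, and pullback preserves kernels. Finally, $C([0,1],B)\to B\oplus B$ is semisplit by linear interpolation.

By [Ci, 7.5.6], $\mathsf{KK}^G$ has finite limits and the localisation preserves pullbacks along fibrations. The category is pointed, and the cone extension identifies $\Omega$ with $C_0(\mathbb R)\otimes-$. By Bott periodicity, $\Omega$ is an equivalence on the homotopy category. Being left exact, it is an equivalence [Ci, 7.6.10]. So $\mathsf{KK}^G$ is stable. The assertion on sums can be checked on homotopy groups of mapping spectra, where it is (F2).

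(c) The induced functor preserves zero and, by the cone extension, loop objects. So it is exact [HA, 1.4.2.14]. ∎

In particular $F$, each $F_A$, the assignment $A\mapsto F_A$, and restriction to subgroups are exact functors on $\mathsf{KK}^G$. On homotopy categories they are given by Kasparov's descent, exterior product and restriction, because these agree with them on $*$-homomorphisms.

A left exact functor $\mathsf{KK}^G\to\mathcal S$ lifts uniquely to an exact functor to $\mathrm{Sp}$. Hence:

> $(*)$ A transformation of left exact functors $\mathsf{KK}^G\to\mathcal S$ that is bijective on $\pi_0$ at every object is an equivalence.

## 4. Construction of $\mathbf E_A$

For a $G$-space $X$ and $B\in\mathcal C_G$, let $R_0(X,B)$ be the set of continuous $G$-maps
$$u\colon X\to\mathrm{Hom}(Q\mathbb C,QB).$$
Let $R(X,B)$ be the Kan complex $R_0(X\times\Delta^\bullet,B)$. It is strictly contravariant in $X$ and strictly covariant in $B$. Let $1_X\in R_0(X,\mathbb C)$ be the constant map with value $\mathrm{id}_{Q\mathbb C}$.

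For a subgroup $H$ we have $L^2(G\times\mathbb N)\cong L^2(H\times\mathbb N)$ as representations of $H$. So the functor $Q$ for $G$ restricts to the functor $Q$ for $H$, and Lemma 1(a) gives
$$R(G/H,B)\simeq\mathrm{Hom}_H(Q\mathbb C,QB)\simeq\mathrm{Map}_{\mathsf{KK}^H}(\mathbb C,B).\tag{2}$$

If $X$ is second countable and locally compact, then $u\in R_0(X,B)$ defines, pointwise, an equivariant $C_0(X)$-linear homomorphism
$$\tilde u\colon Q\mathbb C\otimes C_0(X)\to QB\otimes C_0(X).$$
Through (1) it defines a Kasparov class $[u]$. For $X=G/H$, (2) and (F3) show that $u\mapsto[u]$ is a natural bijection
$$\pi_0R(X,B)\cong KK^{G\ltimes X}(C_0(X),B\otimes C_0(X)).\tag{3}$$

The functor $R(-,B)$ is homotopy invariant and sends cell attachments to homotopy pullbacks. By (2) and induction, $R(X,-)$ is therefore a left exact functor $\mathsf{KK}^G\to\mathcal S$ for every finite $G$-CW-complex $X$.

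For any functor $T\colon\mathcal C_G\to\mathcal S$, put
$$\langle T,F_A\rangle=\mathrm{map}_{\mathrm{Fun}(\mathcal C_G,\mathrm{Sp})}(\Sigma^\infty_+T,F_A).$$
This construction sends colimits in $T$ to limits. Restriction of functors along $\mathcal C_G\to\mathsf{KK}^G$ is fully faithful. So the Yoneda lemma shows that evaluation at $\mathrm{id}_P$ is an equivalence
$$\langle\mathrm{Map}(P,-),F_A\rangle\simeq F(P\otimes A).\tag{4}$$

**Definition.** For a finite $G$-CW-complex $X$, let
$$E_A(X)=\langle R(X,-),F_A\rangle.$$
Extend $E_A$ to all $G$-CW-complexes by left Kan extension. Every map from a finite complex lands in a finite subcomplex, so this extension is the colimit over finite subcomplexes.

**Lemma 2.** *$E_A$ is a $G$-homology theory.*

*Proof.* Homotopy invariance is inherited from $R$. The left exact functors $\mathsf{KK}^G\to\mathcal S$ form the stable $\infty$-category $\mathrm{Ind}((\mathsf{KK}^G)^{\mathrm{op}})$ [HA, 1.1.3.6]. Finite limits and filtered colimits in it are computed pointwise.

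View $\langle-,F_A\rangle$ as a functor from this category to $\mathrm{Sp}^{\mathrm{op}}$. It preserves filtered colimits, and by (4) it extends the exact functor $F_A^{\mathrm{op}}$. So it preserves all colimits [HTT, 5.5.1.9] and is exact. It therefore sends $R(\emptyset,-)=*$ to zero, and sends the pullback of functors arising from a cell attachment to a pushout of spectra. ∎

Let $\mathbf E_A$ be the restriction of $E_A$ to $\mathrm{Or}(G)$. By (F6), $E_A\simeq H^G(-;\mathbf E_A)$.

By (2) and (4), evaluation at $1_{G/G}$ identifies $E_A(G/G)$ with $F(A)$. Thus, for finite $X$,
$$\mathrm{pr}_*\colon E_A(X)\to F(A)\ \text{ is evaluation at }1_X.\tag{5}$$

## 5. Open subgroups: proof of Theorem A(1)

Let $S$ be a countable discrete $G$-space. The $C^*$-category $A\rtimes_r\overline S$ has object set $S$. Its space of morphisms $s\to t$ is the closure of $C_c(\{g:gs=t\},A)$ in $A\rtimes_rG$. Maps of $G$-sets act on morphism spaces by inclusion. For discrete $G$ this is the functor of [DL, Mi, Kr].

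Let $\Phi(S)$ be the universal $C^*$-algebra generated by projections $p_s$, for $s\in S$, with no further relations. It is a separable $G$-algebra and is covariant in $S$. Let $i_s\colon\mathbb C\to\Phi(S)$ send $1$ to $p_s$.

The formula $\tau(\varphi)(s)=Q(\varphi i_s)$ defines a map of sets
$$\tau\colon\mathcal C_G(\Phi(S),B)\to R_0(S,B),$$
natural in $S$ and $B$. The functor $R(S,-)$ is a product of functors of the form (2), so it is a left exact functor on $\mathsf{KK}^G$. By the Yoneda lemma, $\tau$ extends to a transformation $\mathrm{Map}(\Phi(S),-)\to R(S,-)$, naturally in $S$.

**Lemma 3.**

(a) *The homomorphism $\pi\colon\Phi(S)\to C_0(S)$, $p_s\mapsto\delta_s$, is a $KK^G$-equivalence.*

(b) *The transformation $\tau\colon\mathrm{Map}(\Phi(S),-)\to R(S,-)$ is an equivalence.*

*Proof.* (a) This is Cuntz's rotation argument [Cu], as used in [Jo]. Let $\mathcal K=\mathcal K(\ell^2(S\sqcup\{*\}))$. Let $q_{s,t}\in\mathcal K$ be the projection onto $\cos t\,\delta_s+\sin t\,\delta_*$. Define
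$$\iota\colon C_0(S)\to\Phi(S)\otimes\mathcal K,\qquad\delta_s\mapsto p_s\otimes q_{s,0}.$$
For $0\le t\le\pi/2$, the formulas $p_s\mapsto p_s\otimes q_{s,t}$ and $\delta_s\mapsto\delta_s\otimes q_{s,t}$ define equivariant homotopies. They connect $\iota\pi$ and $(\pi\otimes1)\iota$ to the corner embeddings at $*$, which are $KK^G$-equivalences. So $\iota$ has both a left and a right inverse in $KK^G$. Hence $\iota$ is invertible, and so is $\pi$.

(b) Choose orbit representatives $s_j$, with stabilisers $H_j$. On $\pi_0$, the map $\tau$ is
$$KK^G(\Phi(S),B)\to\prod_jKK^{H_j}(\mathbb C,B),\qquad z\mapsto(z\circ i_{s_j})_j.$$
Its composite with the bijection $\pi^*$ is the product of the compression isomorphisms in (F4). Now apply $(*)$. ∎

Define a $C^*$-functor
$$j_S\colon A\rtimes_r\overline S\to(\Phi(S)\otimes A)\rtimes_rG$$
by sending $f\colon s\to t$ to the function $g\mapsto p_t\otimes f(g)$. Regarding $f$ and $p_t$ as multipliers, this function is $p_tf=fp_s$. So $j_S$ is contractive and preserves products and adjoints. It is strictly natural in $S$ and $A$.

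The composite of $j_S$ with the map induced by $\pi$ is the canonical functor to $(C_0(S)\otimes A)\rtimes_rG$, which is the matrix algebra of $A\rtimes_r\overline S$. By (F5) and Lemma 3(a), $\mathbb K(j_S)$ is an equivalence.

For an orbit $S$ with open stabilisers, Lemma 3(b) and (4) now give natural equivalences
$$E_A(S)\xrightarrow{\ \tau^*\ }F(\Phi(S)\otimes A)\xleftarrow{\ \mathbb K(j_S)\ }\mathbb K(A\rtimes_r\overline S).$$
For $S=G/G$ this is the identification used in (5). ∎

## 6. Riemannian subgroups: proof of Theorem A(2)

Let $X=G/H$ be Riemannian. By (3), choose $u_\Theta\in R_0(X,P_X)$ with $[u_\Theta]=\Theta$. It defines a transformation $\mathrm{Map}(P_X,-)\to R(X,-)$. On $\pi_0$ this is the duality isomorphism of (F4), so it is an equivalence by $(*)$. By (4), evaluation at $u_\Theta$ is an equivalence
$$E_A(X)\simeq F(P_X\otimes A).\tag{6}$$
By (F3), the right side is $\mathbb K((C_0(V_H^*)\otimes A)\rtimes_rH)$.

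Since $(d\otimes1)\Theta=1$, the morphism $d\colon P_X\to\mathbb C$ carries $u_\Theta$ to $1_X$ in $\pi_0$. By (5), $\mathrm{pr}_*$ corresponds under (6) to $F(d\otimes1)$, which is Dirac induction. ∎

## 7. The analytic assembly map and the comparison map

Let $\mathcal P$ be the ordinary category of finite proper $G$-CW-complexes. For $X\in\mathcal P$, put
$$\mathbb K^G(X;A)=\mathrm{map}_{\mathsf{KK}^G}(C_0(X),A).$$
Extend this to all proper complexes by taking the colimit over finite subcomplexes.

This is a $G$-homology theory. Indeed, a cell attachment gives a pullback of algebras along $C_0(G/K\times D^n)\to C_0(G/K\times S^{n-1})$. That map is semisplit by radial extension, so Lemma 1(b) applies.

We use the following observation twice. Let $N$ be a set-valued functor and $M$ a homotopy invariant space-valued functor on $\mathcal P^{\mathrm{op}}$. Then every natural map $N\to M$ extends to a natural map
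$$|N(X\times\Delta^\bullet)|\to|M(X\times\Delta^\bullet)|\simeq M(X).\tag{7}$$
The extension is also natural in any further variables.

### The assembly map

A projection is a homomorphism from $\mathbb C$. So $h\mapsto p_h$ gives a natural map $\mathrm{Cut}(X)\to\Omega^\infty F(C_0(X))$.

The simplicial set $\mathrm{Cut}(X\times\Delta^\bullet)$ is contractible, because a cut-off function on $X\times\partial\Delta^n$ extends over $X\times\Delta^n$ by coning linearly to a fixed element of $\mathrm{Cut}(X)$. So (7) yields maps
$$e_X\colon\mathbb S\to F(C_0(X))$$
from the sphere spectrum, natural in $X\in\mathcal P^{\mathrm{op}}$ and representing $[p_h]$. Define
$$\mu_X\colon\mathrm{map}(C_0(X),A)\xrightarrow{\ F\ }\mathrm{map}(F(C_0(X)),F(A))\xrightarrow{\ e_X^*\ }F(A),$$
and pass to colimits for infinite $X$.

On homotopy groups this is descent followed by the product with $[p_h]$, which is the usual analytic assembly map. The $G$-CW-complex $\underline EG$ is $G$-homotopy equivalent to the universal proper space of [BCH], by [Lü, §3]. So $\mu_{\underline EG}$ is the Baum–Connes map.

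### The comparison map

**Lemma 4.** *There is a map $\theta\colon R(X,B)\to\Omega^\infty F(B\otimes C_0(X))$, natural on $\mathcal P^{\mathrm{op}}\times\mathcal C_G$, such that:*

(a) *$\theta(1_X)\simeq e_X$, naturally in $X$;*

(b) *on $\pi_0$, we have $\theta(u)=F([u])(e_X)$;*

(c) *$\theta$ is an equivalence when $X$ is a proper orbit.*

*Proof.* Put $M(X,B)=\Omega^\infty F(QB\otimes C_0(X))$. By (1), it is naturally equivalent to the required target.

Let $\mathcal I$ be the category of elements $(X,B,u)$ of the set-valued functor $R_0$ on $\mathcal P^{\mathrm{op}}\times\mathcal C_G$. A natural map $R_0\to M$ is the same as a point of $\lim_{\mathcal I}M(X,B)$.

The homomorphisms $\tilde u$ form a strict natural transformation between the two functors $\mathcal I\to\mathcal C_G$ given by $Q\mathbb C\otimes C_0(X)$ and $QB\otimes C_0(X)$. They therefore induce a map
$$\lim_{\mathcal I}M(X,\mathbb C)\to\lim_{\mathcal I}M(X,B).$$
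The family $e_X$ gives a point of the source. Its image is a natural map $R_0\to M$. Extend it to $R$ by (7).

Part (b) holds by construction. For (a), restrict along the functor $X\mapsto(X,\mathbb C,1_X)$, on which $\tilde u$ is the identity. Part (c) follows from (b), (3), (F3) and $(*)$. ∎

Regard $\theta$ as a map $\Sigma^\infty_+R(X,-)\to F_{C_0(X)}$. Using the exact functor $A\mapsto F_A$, define
$$c_X\colon\mathrm{map}(C_0(X),A)\to\mathrm{map}(F_{C_0(X)},F_A)\xrightarrow{\ \theta^*\ }E_A(X).$$
This is natural in $X\in\mathcal P$ and in $A$.

By (5) and Lemma 4(a), $\mathrm{pr}_*\theta^*$ evaluates a transformation at $B=\mathbb C$ and then precomposes with $e_X$. Hence
$$\mathrm{pr}_*\circ c_X\simeq\mu_X,$$
naturally in $X$ and $A$. Both $c$ and this homotopy extend to all proper complexes by left Kan extension.

## 8. Proof of Theorem A(3)

It remains to prove that $c_X$ is an equivalence. Both sides are $G$-homology theories, so it suffices to treat $X=G/K$ with $K$ compact.

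### Step 1: $K$ is compact and Riemannian

This step is a case of Kasparov's second Poincaré duality; compare [EM, §6]. We prove it in order to identify the particular map $c_X$. Both sides are exact in $A$, so it suffices to prove bijectivity on $\pi_0$ for all $A$.

Let $f\in KK^G(C_0(X),A)$. By Lemma 4(b), the image of $c_X(f)$ under (6) is
$$F\bigl((1\otimes f)\Theta\bigr)(e_X).\tag{8}$$

In the cycle defining $\Theta$, let $C_0(X)$ act through $y$ instead of $x$. This gives a class
$$\Theta'\in KK^{G\ltimes X}(C_0(X),C_\tau(X)\otimes C_0(X)),$$
where the $C_0(X)$-structure now comes from the first tensor factor.

Letting $C_0(X)$ act through a point that moves along the short geodesic from $x$ to $y$ gives an equivariant homotopy of cycles. Hence $\Theta=\Theta'$ in $KK^G$. So (8) is the composite of the Green–Julg isomorphism in (F3) with the map
$$\alpha\colon KK^G(C_0(X),A)\to KK^{G\ltimes X}(C_0(X),C_\tau(X)\otimes A),\qquad\alpha(f)=(1\otimes f)\Theta'.$$

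Define $\beta$ in the opposite direction by $\beta(z)=(d\otimes1_A)z$, forgetting the $C_0(X)$-structure. Then
$$\beta\alpha(f)=f\circ(d\otimes1)\Theta=f.$$
So it suffices to show that $\beta$ is injective.

Let $D$ be the open $r$-ball about $o$. Let $i\colon C_0(D)\to C_0(X)$ and $i_\tau\colon C_\tau(D)\to C_\tau(X)$ be the inclusions. Since $z$ is $C_0(X)$-linear, we have $z\circ i=(i_\tau\otimes1)\circ z|_D$ in $KK^K$.

Radial parallel transport gives a $K$-equivariant isomorphism $C_\tau(D)\cong C_0(D)\otimes\mathrm{Cl}(V_K)$. The ball $D$ contracts $K$-equivariantly to $o$. Pulling $z|_D$ back along this contraction shows that $z|_D=1_{C_0(D)}\otimes z_o$, where $z_o\in KK^K(\mathbb C,\mathrm{Cl}(V_K)\otimes A)$ is the fibre of $z$ at $o$. Therefore
$$\beta(z)\circ i=(d\,i_\tau\otimes1_A)\circ(1_{C_0(D)}\otimes z_o)\quad\text{in }KK^K.\tag{9}$$

The fibre of the identity $(d\otimes1)\Theta=1$ at $x=o$ reads $d\,i_\tau b=1$, where $b\in KK^K(\mathbb C,C_0(D)\otimes\mathrm{Cl}(V_K))$ is the Bott class. By equivariant Bott periodicity, $b$ is invertible. Hence $d\,i_\tau$ is invertible. It also follows that $C_0(D)$ is tensor-invertible in $KK^K$, so tensoring with it is faithful.

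If $\beta(z)=0$, then (9) now gives $z_o=0$, and so $z=0$ by (F3). Thus $\beta$ is injective, and $c_X$ is an equivalence.

### Step 2: $K$ is any compact subgroup

The image of $K$ in the totally disconnected group $G/G^0$ lies in a compact open subgroup. So $K$ lies in some $U\in\mathcal A$.

By the Gleason–Yamabe theorem, there are compact normal subgroups $N_1\supseteq N_2\supseteq\cdots$ of $U$, with trivial intersection, such that each $U/N_n$ is a Lie group. Put $K_n=KN_n$. Then $U/K_n$ is the quotient of a Lie group by a compact subgroup, and $G/K_n$ is a disjoint union of translates of it. So $K_n$ is compact and Riemannian.

We show that both theories send the maps $G/K\to G/K_n$ to a limit cone. Step 1 and the naturality of $c$ then finish the proof. Put $B_n=C_0(G/K_n)$ and $B_\infty=C_0(G/K)=\overline{\bigcup B_n}$.

*The theory $E_A$.* Lemma 4(c) and the continuity of $K$-theory give
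$$\operatorname*{colim}_nR(G/K_n,-)\simeq R(G/K,-).$$
Applying $\langle-,F_A\rangle$ gives $E_A(G/K)\simeq\lim_nE_A(G/K_n)$.

*The analytic theory.* Let $L$ be the colimit of the $B_n$ in $\mathsf{KK}^G$. We must show that the canonical map $\varphi\colon L\to B_\infty$ is an equivalence.

Right averaging over $N_n$ gives equivariant completely positive contractions $B_\infty\to B_n$ converging pointwise to the identity. By (F2), $B_\infty$ is therefore abstractly equivalent to $L$.

By Step 1 and (6), $\mathrm{map}(B_m,-)\simeq F(P_{G/K_m}\otimes-)$. This functor is exact, and it commutes with countable $c_0$-sums and with closures of increasing unions. So it sends both $L$ and $B_\infty$ to $\operatorname{colim}_n\mathrm{map}(B_m,B_n)$, compatibly with $\varphi$.

The cofibre $C$ of $\varphi$ thus satisfies $\mathrm{map}(B_m,C)=0$ for all $m$. It follows that $\mathrm{map}(L,C)=0$, and hence also that $\mathrm{map}(B_\infty,C)=0$. So $\mathrm{map}(C,C)=0$, and $C=0$. ∎

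## 9. The remaining assertions

Write $F^{\mathrm{top}}(A)=\mathbb K^G(\underline EG;A)$.

**Proof of Theorem A(4).** Put $F'(A)=E_A(\underline EG)$. This is an exact functor on $\mathsf{KK}^G$. For every exact functor $Z\colon\mathsf{KK}^G\to\mathrm{Sp}$, the stable Yoneda lemma gives
$$\mathrm{map}(F^{\mathrm{top}},Z)\simeq\lim_XZ(C_0(X)),$$
where $X$ runs over the finite subcomplexes of $\underline EG$.

The Baum–Connes map is an isomorphism for proper coefficient algebras [CEM], and in particular for $C_0(X)$. By part 3, $\mathrm{pr}_*\colon F'(C_0(X))\to F(C_0(X))$ is therefore an equivalence. Hence
$$\mathrm{pr}_*\colon\mathrm{Map}(F^{\mathrm{top}},F')\to\mathrm{Map}(F^{\mathrm{top}},F)$$
is an equivalence. Its fibre over $\mu$ is the space in question, so that space is contractible. ∎

**Proof of Corollary B.** By (F6), a $G$-homology theory on proper complexes is left Kan extended from proper orbits. So pairs $(\mathcal E,\nu)$, and equivalences between them, correspond exactly to their restrictions to those orbits. By Theorem A(3), the restriction of $(\mathbb K^G(-;A),\mu)$ is $(\mathbf E_A,\mathrm{pr}_*)$. ∎

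**Proof of Theorem C.** We combine §5 with the square used in [MN, Theorem 5.2] and [Kr]. We need two further known facts.

* $F^{\mathrm{top}}$ preserves countable sums, and inverts every morphism that is a $KK^K$-equivalence for all compact $K\le G$ [MN, §§4–5].
* The Baum–Connes conjecture for $(G,C_0(G/U)\otimes A)$ is equivalent to the conjecture for $(U,A)$ [CE, §2].

The category $\mathcal O=\mathrm{Or}(G,\mathcal A)$ is an ordinary countable category, since $G/G^0$ has only countably many compact open subgroups. So we can form
$$P=\operatorname*{colim}_{S\in\mathcal O}\Phi(S)\in\mathsf{KK}^G,\qquad\varepsilon\colon P\to\Phi(G/G)=\mathbb C.$$
The functor $F_A$ preserves countable colimits. By §5, the map in Theorem C is therefore the right vertical arrow in the commutative square
$$\begin{array}{ccc}F^{\mathrm{top}}(P\otimes A)&\xrightarrow{\ \mu\ }&F(P\otimes A)\\ \downarrow&&\downarrow\\ F^{\mathrm{top}}(A)&\xrightarrow{\ \mu\ }&F(A).\end{array}$$
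The top arrow is a colimit of equivalences, by Lemma 3(a), the hypothesis and the two facts above. It remains to show that $\varepsilon$ is an equivalence in $\mathsf{KK}^K$ for every compact $K$, since the left arrow is then an equivalence too.

Let $Y=\operatorname{hocolim}_{S\in\mathcal O}S$. It is the realisation of a simplicial $G$-set with open stabilisers, so it is a $K$-CW-complex.

For a closed subgroup $K'\le K$, the fixed set $Y^{K'}$ is the classifying space of the category of pairs $(S,s)$ with $S\in\mathcal O$ and $s\in S^{K'}$. Taking the stabiliser of $s$ is an equivalence from this category to the poset $\{U\in\mathcal A:K'\le U\}$. This poset is nonempty and closed under finite intersections, so it is contractible. Hence $Y$ is $K$-contractible.

Write $R^K$ for the functor $R$ of the group $K$. Lemma 3(b), applied to $K$, gives for every $B\in\mathcal C_K$
$$\mathrm{Map}_{\mathsf{KK}^K}(P,B)\simeq\lim_{S\in\mathcal O^{\mathrm{op}}}R^K(S,B)\simeq R^K(Y,B).$$
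Under this equivalence, $\varepsilon^*$ is the map induced by $Y\to\mathrm{pt}$. So $\varepsilon$ is an equivalence in $\mathsf{KK}^K$.

Finally, the hypothesis of the theorem holds for $A=\mathbb C$ because almost connected groups satisfy the Baum–Connes conjecture [CEN]. If $G^0$ is amenable, then so is every $U\in\mathcal A$, and the hypothesis holds for all $A$ by [HK]. ∎
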